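\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title{Face Figures and Diameters of Vertex-Transitive Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  It is known that not every polytope is the vertex figure of a vertex-transitive polytope.  We show that no
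  restriction remains once faces of higher dimension are admitted.  Every polytope is a face figure of a
  vertex-transitive polytope, and every simplicial polytope is a face figure of a simplicial polytope with a
  vertex-transitive cyclic group of symmetries.  The simplicial examples belong to one explicit family.  In particular,
  we obtain vertex-transitive simplicial polytopes which violate the Hirsch bound.
\end{abstract}

\maketitle

\section{Introduction}

Perles and Shephard \cite{PerlesShephard1967} discovered that there are \emph{nonfacets}, that is, polytopes which do not
occur as the common combinatorial type of all the facets of another polytope.  Barnette \cite{Barnette1969} found a simple
nonfacet of dimension four, and Castillo, Pineda-Villavicencio, and Samper \cite{CastilloEtAl2026} recently gave simple
nonfacets in all dimensions from four on.  By polarity, a vertex-transitive group of symmetries therefore restricts the
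vertex figures of a polytope.  For simplicial polytopes the restrictions appear to be severe.  The familiar
vertex-transitive examples are the even-dimensional cyclic polytopes \cite{Gale1963}, their bi-cyclic relatives
\cite{Smilansky1990}, and what can be built from such pieces by direct sums and by the wreath products of Joswig and
Lutz~\cite{JoswigLutz2005}.  The purpose of this paper is to determine which polytopes occur as face figures of
vertex-transitive polytopes, and which occur as face figures of simplicial ones.

The answer is that all polytopes do in the first case, and that all simplicial polytopes do in the second; see
Theorems~\ref{thm:general} and~\ref{thm:main}.  The first statement follows from a short construction with the symmetric
group.  The second one is our main result.  It does not follow from the first by a perturbation, since moving the vertices
into general position destroys the symmetry.  We work instead with cyclic groups of prime order, whose orbits are in
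general position by a theorem of Chebotar\"ev.  For each $m\ge 3$ and each large prime~$p$ we describe a single simplicial
polytope $Q_m(p)$ with $p$~vertices and dimension $p-2m-1$.  Any given simplicial $d$-polytope with at most $d+m+1$
vertices is a face figure of $Q_m(p)$ for all but finitely many~$p$.

The Hirsch conjecture was disproved by Santos~\cite{Santos2012}, and smaller counterexamples are due to Matschke, Santos,
and Weibel~\cite{MatschkeSantosWeibel2015}.  On the other hand, the conjectured bound does hold for several natural
classes, such as $0/1$-polytopes \cite{Naddef1989} and flag polytopes~\cite{AdiprasitoBenedetti2014}.  To our knowledge it
has not been decided before whether it holds for the simple polytopes whose facets are all equivalent under symmetries.  We
show that it does not: the polar of $Q_m(p)$ is a counterexample for every $m\ge 19$ and all large primes~$p$.

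Our question on face figures is the symmetric counterpart of a problem of Perles, who asked whether every simplicial
polytope is a face figure of a neighborly polytope.  Kortenkamp \cite{Kortenkamp1997} confirmed this for $d$-polytopes with
at most $d+4$ vertices.  We do not solve Perles' problem, as we only prove that the polytopes $Q_m(p)$ are neighborly up to
an error of lower order.  Nor do we decide whether every non-polytopal sphere is a link in a vertex-transitive sphere.

\section{The Orbit Constructions}

We call a polytope \emph{vertex-transitive} if its group of Euclidean symmetries acts transitively on the vertices.  The
empty set counts as a proper face.  If $F$ is a proper face of a polytope~$Q$, then the \emph{face figure} $Q/F$ is a
polytope whose face lattice is the interval $[F,Q]$ in the face lattice of~$Q$; it is defined up to combinatorial
isomorphism.  If $Q$ lies in an affine hyperplane which misses the origin, then the image of the cone over~$Q$ in the
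quotient $\lin Q/\lin F$ of the linear hulls is a cone over $Q/F$.  If $Q$ is simplicial, then the boundary complex of $Q/F$
is the link of~$F$ in the boundary complex of~$Q$.  A polytope is \emph{$k$-neighborly} if any $k$ of its vertices form a
face.  We refer to Gr\"unbaum~\cite{Gruenbaum1967} and Ziegler~\cite{Ziegler1995} for these notions.

\subsection{Orbits of the symmetric group}
Let $P\subset\RR^d$ be a $d$-polytope with $n$ vertices.  We prepend a coordinate~$1$ to each vertex and obtain row vectors
$v_1,\dots,v_n$ which span~$\RR^{d+1}$.  For an injective map $\pi:\{1,\dots,n\}\to\{1,\dots,n+2\}$ let $M_\pi$ be the
matrix with $n+2$ rows and $d+1$ columns which has $v_i$ in row $\pi(i)$, for $1\le i\le n$, and whose other two rows are
zero.  We define
\[S(P)=\conv\{M_\pi \mid \pi \text{ injective}\}.\]
The symmetric group of degree $n+2$ acts by permuting the rows.  This action is isometric, and it is transitive on the
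matrices~$M_\pi$.  Hence all of them are vertices, and $S(P)$ is vertex-transitive.  For orbit polytopes of symmetric groups
in general see Onn~\cite{Onn1993}.

\begin{thm}\label{thm:general}
  Every polytope $P$ is a face figure of the vertex-transitive polytope $S(P)$.
\end{thm}
\begin{proof}
  The rows of each $M_\pi$ sum to $s=v_1+\dots+v_n$, whose first coordinate is~$n$.  So $S(P)$ lies in an affine
  hyperplane which misses the origin, and it is contained in the linear space $L$ of all matrices whose rows sum to a
  multiple of~$s$.  Let $L_0\subset L$ be the subspace of matrices with first row zero.

  The upper left entry is non-negative on $S(P)$.  It vanishes on a proper face~$F$, whose vertices are those $M_\pi$ with
  first row zero.  We claim that $\lin F=L_0$.  Let $a,b\ge2$ be two distinct row indices, and let $1\le i\le n$.  There
  is an injective map $\pi$ with $\pi(i)=a$ whose image avoids $1$ and~$b$.  Moving $v_i$ from row~$a$ to row~$b$ turns
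  $M_\pi$ into another vertex of~$F$.  Therefore $\lin F$ contains the matrix with $v_i$ in row~$a$, with $-v_i$ in
  row~$b$, and with zeros elsewhere.  These matrices span the space of all matrices whose first row and whose sum of rows
  are zero.  Together with any one vertex of~$F$ they span~$L_0$, which proves the claim.

  Now $L_0$ is the kernel of the map $L\to\RR^{d+1}$ which selects the first row.  This map sends the vertices of $S(P)$
  outside~$F$ onto $\{v_1,\dots,v_n\}$.  Thus it sends the cone over $S(P)$ onto the cone over~$P$.
\end{proof}

\begin{rem}\label{rem:abelian}
  Abelian groups do not suffice for Theorem~\ref{thm:general}.  Suppose that an abelian group of symmetries acts
  transitively on the vertices of~$Q$.  Then the affine functions form an invariant space of functions on the vertex set,
  and so this space is spanned by real and imaginary parts of characters.  It follows that $Q$ and all its face figures
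  can be realized over the field of real cyclotomic numbers.  This field does not contain~$\sqrt[3]{2}$.  However, for each
  proper subfield of the real algebraic numbers there is a polytope which cannot be realized over it;
  see Richter-Gebert~\cite{RichterGebert1996}.
\end{rem}

\subsection{Orbits of cyclic groups of prime order}
Let $p$ be an odd prime, and let $\omega=e^{2\pi\ii/p}$.  Throughout, we regard $\CC^k$ as a real Euclidean space of
dimension~$2k$.

\begin{defn}
  Let $\{1,\dots,(p-1)/2\}$ be partitioned into two non-empty sets $A$ and~$B$.  The \emph{polycyclic polytope} with
  \emph{missing frequencies}~$A$ is
  \[Q(p,A)=\conv\{y_x \mid x\in\ZZ/p\},\qquad\text{where } y_x=(\omega^{bx})_{b\in B}\in\CC^{B}.\]
\end{defn}

\begin{exmp}
  For $B=\{1,\dots,k\}$ we obtain the cyclic $2k$-polytope with $p$ vertices in its trigonometric form, as in
  Gale~\cite{Gale1963}.  If $B$ has two elements, then $Q(p,A)$ is one of the bi-cyclic $4$-polytopes whose faces were
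  studied by Smilansky~\cite{Smilansky1990}.
\end{exmp}

Chebotar\"ev's theorem states that, for $p$ prime, every square submatrix of the matrix $(\omega^{ax})_{a,x\in\ZZ/p}$ is
non-singular; proofs can be found in \cite{StevenhagenLenstra1996} and~\cite{Tao2005}.  It has the following immediate
consequence.

\begin{prop}\label{prop:simplicial}
  If $A$ has $m$ elements, then $Q(p,A)$ is a simplicial polytope of dimension $p-2m-1$ with $p$ vertices.  It has a
  vertex-transitive cyclic group of symmetries.
\end{prop}
\begin{proof}
  The $p$ points $y_x$ are distinct and lie on a sphere, so all of them are vertices.  The set $\{0\}\cup B\cup(-B)$
  consists of $p-2m$ residues.  An affine dependence $(\lambda_x)$ among the points satisfies
  $\sum_x\lambda_x\omega^{bx}=0$ for each $b$ in this set.  By Chebotar\"ev's theorem, any $p-2m$ of the points are
  therefore affinely independent.  Since $\CC^B$ has real dimension $p-2m-1$, the polytope is full-dimensional and
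  simplicial.  Finally, multiplying the coordinate~$b$ by $\omega^b$, for all $b\in B$, is an isometry which maps $y_x$
  to~$y_{x+1}$.
\end{proof}

Below we keep the number of missing frequencies fixed, and we take them far apart.

\begin{defn}
  Let $m\ge3$, let $p>3^m$ be a prime, and let $q=\lfloor p^{1/m}\rfloor$.  We write
  \[Q_m(p)=Q(p,\{1,q,q^2,\dots,q^{m-1}\}).\]
\end{defn}

Note that $q\ge3$ and $q^{m-1}\le p/3<(p-1)/2$, so that this is an admissible set of $m$ missing frequencies.

\section{Gale Diagrams on a Torus}

Let $N$ points be given which affinely span~$\RR^d$.  A \emph{Gale diagram} of these points is a family of $N$ vectors
$g_1,\dots,g_N$ in $\RR^{N-d-1}$ such that $\sum_i\lambda_ig_i=0$ holds if and only if $(\lambda_1,\dots,\lambda_N)$ is the
list of values of an affine function at the points.  We need two standard facts; see \cite[\S5.4]{Gruenbaum1967} or
\cite[Lecture~6]{Ziegler1995}.  First, the supports of the non-zero, non-negative linear relations among the $g_i$ are
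precisely the complements of the sets of points on proper faces of the convex hull.  Second, a subfamily of the points is
affinely independent if and only if the complementary vectors span $\RR^{N-d-1}$.

\subsection{Stable configurations}

\begin{defn}
  A \emph{coface} of a finite family of vectors in $\RR^r$ is a subfamily which has the origin in the interior of its
  convex hull.  The family is \emph{stable} if every subfamily whose convex hull contains the origin is a coface.
\end{defn}

Here the interior is taken in~$\RR^r$, so that a coface has at least $r+1$ members.  Vectors may be repeated, and we
identify subfamilies with their index sets.  Linear isomorphisms preserve cofaces and stability.

\begin{prop}\label{prop:stable}
  Let $W$ be a finite family of vectors in~$\RR^r$.
  \begin{enumerate}
  \item If the support of every non-zero, non-negative linear relation of $W$ spans~$\RR^r$, then $W$ is stable, and these
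    supports are its cofaces.\label{stable:criterion}
  \item If $W$ is stable, then there is a $\delta>0$ such that moving each vector by less than~$\delta$ does not change the
    set of cofaces.\label{stable:perturb}
  \item If $W$ is a Gale diagram of the vertices of a simplicial polytope together with any number of interior points,
    then $W$ is stable, and its cofaces are the complements of the vertex sets of the proper faces.\label{stable:gale}
  \end{enumerate}
\end{prop}
\begin{proof}
  A subfamily is a coface if and only if it spans $\RR^r$ and has a linear relation with all coefficients positive.
  Moreover, a subfamily which contains a coface is itself a coface.  If the convex hull of a subfamily contains the
  origin, then the subfamily contains the support of a non-zero, non-negative relation.  This
  proves~(\ref{stable:criterion}).

  In a stable family the origin is, for each subfamily, either in the interior of the convex hull or outside the convex
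  hull.  Both are open conditions, and there are finitely many subfamilies.  This proves~(\ref{stable:perturb}).

  In~(\ref{stable:gale}) the points on a proper face are the vertices of a simplex.  Hence the complementary vectors span,
  and (\ref{stable:criterion}) applies.
\end{proof}

\subsection{Equidistribution}
Let $\TT^m\subset\CC^m$ be the torus of all vectors whose coordinates have absolute value one, and let $\mu$ be its
invariant probability measure.

\begin{prop}\label{prop:gale}
  The vectors
  \[g_x=(\omega^{x},\omega^{qx},\dots,\omega^{q^{m-1}x})\in\TT^m,\qquad x\in\ZZ/p,\]
  form a Gale diagram of $Q_m(p)$.  For fixed $m$ and each open subset $U$ of $\TT^m$ we have
  \[\liminf_{p\to\infty}\ \frac1p\,\#\{x\in\ZZ/p \mid g_x\in U\}\ \ge\ \mu(U).\]
\end{prop}
\begin{proof}
  The restrictions of affine functions to the vertices of $Q(p,A)$ are the real-valued functions in the complex span of
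  the characters $x\mapsto\omega^{bx}$ with $b\in\{0\}\cup B\cup(-B)$.  By the orthogonality of characters, these are the
  real-valued functions $\lambda$ with $\sum_x\lambda_x\omega^{ax}=0$ for all $a\in A$.  This is the first claim.

  For the second claim we use Weyl's criterion; see~\cite{KuipersNiederreiter1974}.  Fix a non-zero vector
  $(k_1,\dots,k_m)\in\ZZ^m$.  The character $z\mapsto z_1^{k_1}\cdots z_m^{k_m}$ of $\TT^m$ takes the value
  $\omega^{\kappa x}$ at~$g_x$, where $\kappa=k_1+k_2q+\dots+k_mq^{m-1}$.  Since $q$ tends to infinity with~$p$, we have
  $0<|\kappa|<q^m\le p$ for all large~$p$, and then $\sum_x\omega^{\kappa x}=0$.  Thus the uniform measures on the sets
  $\{g_x \mid x\in\ZZ/p\}$ converge weakly to~$\mu$, which implies the inequality.
\end{proof}

\begin{cor}\label{cor:neighborly}
  Let $m\ge3$ and $0<\alpha<1/2$.  Then $Q_m(p)$ is $\lfloor\alpha p\rfloor$-neighborly for all large primes~$p$.
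\end{cor}
\begin{proof}
  It is enough to show that, for large~$p$, each open linear halfspace contains more than $\alpha p$ of the vectors~$g_x$.
  Indeed, then the removal of any $\lfloor\alpha p\rfloor$ vectors leaves a coface.

  Suppose that this fails for infinitely many primes~$p$, and let $c_p$ be the inner unit normals of corresponding
  halfspaces.  We may assume that the $c_p$ converge to a unit vector~$c$.  The function $z\mapsto\langle c,z\rangle$ is a
  non-zero trigonometric polynomial on~$\TT^m$, so its zero set has measure zero, and it changes sign under $z\mapsto-z$.
  Hence there is an $\eta>0$ such that $U=\{z\in\TT^m \mid \langle c,z\rangle>\eta\}$ has measure greater than~$\alpha$.
  For large $p$ in our sequence the halfspace defined by $c_p$ contains~$U$.  This contradicts
  Proposition~\ref{prop:gale}.
\end{proof}

\section{Face Figures of Polycyclic Polytopes}

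The cone over $\TT^m$ has dimension $m+1$ only, so we cannot expect to approximate an arbitrary configuration in
$\RR^{2m}$ by multiples of the vectors~$g_x$.  However, an arbitrary configuration in $\RR^m$ can be drawn at a small scale
in a tangent space of the torus.  We then use $m$ further points of the torus to dispose of the normal directions.

\subsection{The model configuration}
Let $m\ge3$, and let $P$ be a simplicial $d$-polytope with at most $d+m+1$ vertices.  We add interior points of~$P$ to the
vertices until there are exactly $d+m+1$ points.  Let $I$ be an index set for these points, and let $(u_i)_{i\in I}$ be a
Gale diagram; it lies in~$\RR^m$.  Further, let $J$ be a set of $m$ indices, disjoint from~$I$, which labels the unit
vectors $e_j$ of~$\RR^m$.  We write $\one\in\RR^m$ for the all-ones vector, and we let
\[h_j=2e_j-\one\in\{-1,1\}^m,\qquad j\in J.\]
The matrix with columns $h_j$ has the eigenvalues $2$ and $2-m$.  So these vectors form a basis of~$\RR^m$.  Their sum is
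$-(m-2)\one$.

\begin{defn}
  The \emph{model configuration} $W(P)$ is the family of vectors in $\RR^m\times\RR^m$ given by
  \[w_i=(\one,u_i)\quad\text{for } i\in I\qquad\text{and}\qquad w_j=(h_j,0)\quad\text{for } j\in J.\]
\end{defn}

\begin{prop}\label{prop:model}
  The configuration $W(P)$ is stable.  Its cofaces are the sets $(I\setminus G)\cup J$, where $G$ ranges over the vertex
  sets of the proper faces of~$P$.
\end{prop}
\begin{proof}
  A vector $\lambda\in\RR^{I\cup J}$ is a linear relation of $W(P)$ if and only if
  \[\sum_{i\in I}\lambda_iu_i=0\qquad\text{and}\qquad\sum_{j\in J}\lambda_jh_j=-\Bigl(\sum_{i\in I}\lambda_i\Bigr)\one .\]
  The second equation says that $\lambda_j=\frac1{m-2}\sum_{i\in I}\lambda_i$ for all $j\in J$.  Hence the supports of the
  non-zero, non-negative relations of $W(P)$ are the sets $C\cup J$, where $C$ is the support of such a relation among
  the~$u_i$.  These sets $C$ are the complements of the vertex sets of the proper faces of~$P$.  As $P$ is simplicial, the
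  vectors $u_i$ with $i\in C$ span~$\RR^m$.  The vectors $w_j$ with $j\in J$ span $\RR^m\times\{0\}$, and so the vectors
  indexed by $C\cup J$ span~$\RR^{2m}$.  Now apply Proposition~\ref{prop:stable}(\ref{stable:criterion}).
\end{proof}

The next result places $W(P)$ inside the Gale diagram of $Q_m(p)$.  For use in Section~\ref{sec:hirsch} we allow each
vector to be repeated.

\begin{prop}\label{prop:embedding}
  Let $k\ge1$.  For all large primes $p$ there are a proper subset $X$ of $\ZZ/p$ and a map $\phi:X\to I\cup J$ with
  exactly $k$ elements in each fiber such that the following holds.  A subset $C$ of $X$ is a coface of the Gale diagram
  of $Q_m(p)$ if and only if $\phi(C)$ is a coface of~$W(P)$.
\end{prop}
\begin{proof}
  Repeating vectors does not change convex hulls.  So the family which consists of $k$ copies of each vector of $W(P)$ is
  stable, and a subfamily is a coface if and only if the underlying subset of $I\cup J$ is a coface of~$W(P)$.  Choose
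  $\delta>0$ for this family according to Proposition~\ref{prop:stable}(\ref{stable:perturb}).

  For $\epsilon>0$ consider the real linear isomorphism
  \[L_\epsilon:\CC^m\to\RR^m\times\RR^m:z\mapsto(\operatorname{Re}z,\ \epsilon^{-1}\operatorname{Im}z).\]
  For $j\in J$ the vector $h_j$ lies on~$\TT^m$, and $L_\epsilon(h_j)=w_j$.  For $i\in I$ the vector
  $\exp(\ii\epsilon u_i)$ lies on~$\TT^m$, too, and
  \[L_\epsilon(\exp(\ii\epsilon u_i))=\bigl(\cos(\epsilon u_i),\ \epsilon^{-1}\sin(\epsilon u_i)\bigr)\ \longrightarrow\
  (\one,u_i)=w_i\qquad\text{as }\epsilon\to0 ;\]
  here all functions are applied coordinatewise.  We can therefore fix $\epsilon$, independently of~$p$, such that all the
  open sets
  \[U_a=\{z\in\TT^m \mid \|L_\epsilon(z)-w_a\|<\delta\},\qquad a\in I\cup J,\]
  are non-empty.  Each of them has positive measure.  By Proposition~\ref{prop:gale}, the number of residues $x$ with
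  $g_x\in U_a$ tends to infinity with~$p$.

  Thus for large $p$ we can select, for each $a\in I\cup J$, exactly $k$ residues $x$ with $g_x\in U_a$, in such a way
  that no residue is selected twice.  We put $\phi(x)=a$ for these, and we let $X$ be the set of all selected residues.
  Its size $k(d+2m+1)$ is less than~$p$ if $p$ is large.  By the choice of~$\delta$, the families
  $(L_\epsilon(g_x))_{x\in X}$ and $(w_{\phi(x)})_{x\in X}$ have the same cofaces, and $L_\epsilon$ preserves cofaces.
\end{proof}

\subsection{Universality}

\begin{thm}\label{thm:main}
  Let $m\ge3$, and let $P$ be a simplicial $d$-polytope with at most $d+m+1$ vertices.  Then $P$ is a face figure of the
  vertex-transitive simplicial polytope $Q_m(p)$ for all large primes~$p$.
\end{thm}
\begin{proof}
  We apply Proposition~\ref{prop:embedding} with $k=1$, and we identify $X$ with $I\cup J$ via~$\phi$.  Let $F$ be the
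  complement of $X$ in~$\ZZ/p$, and let $G\subseteq X$.  By Propositions~\ref{prop:simplicial}
  and~\ref{prop:stable}(\ref{stable:gale}), the set $F\cup G$ is a proper face of $Q_m(p)$ if and only if $X\setminus G$
  is a coface of the Gale diagram.  This holds if and only if $X\setminus G$ is a coface of~$W(P)$.  By
  Proposition~\ref{prop:model}, the latter means that $G$ is the vertex set of a proper face of~$P$.  The case
  $G=\emptyset$ shows that $F$ is a face, and the general case shows that its link is the boundary complex of~$P$.
\end{proof}

There are only finitely many combinatorial types of polytopes with a given number of vertices.  Together with
Corollary~\ref{cor:neighborly} this yields the following.

\begin{cor}
  For each $n$ and each $0<\alpha<1/2$ there is a simplicial polytope~$Q$ with a vertex-transitive cyclic group of
  symmetries which is $\lfloor\alpha\dim Q\rfloor$-neighborly, and which has every simplicial polytope with at most $n$
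  vertices among its face figures.
\end{cor}

Polarity with respect to the vertex barycenter preserves symmetries, and it turns face figures into faces.  So
Theorems~\ref{thm:general} and~\ref{thm:main} have the following dual forms.

\begin{cor}
  Up to combinatorial isomorphism, every polytope is a proper face of a polytope whose symmetries act transitively on the
  facets.  Every simple polytope is a proper face of a simple polytope whose facets are permuted cyclically by a single
  symmetry.
\end{cor}

\begin{rem}
  In particular, the nonfacets of Perles and Shephard \cite{PerlesShephard1967} cannot be recognized by a forbidden face.
  There is no polytope~$P$ such that all polytopes with a face of type~$P$ are nonfacets, and this remains true within the
  class of simple polytopes.
\end{rem}

\section{Symmetric Counterexamples to the Hirsch Bound}\label{sec:hirsch}

The \emph{dual graph} of a simplicial polytope has the facets as its nodes, and two facets are adjacent if they differ in
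one vertex.  A simplicial $d$-polytope with $n$ vertices satisfies the \emph{Hirsch bound} if its dual graph has diameter
at most $n-d$.  A path in the dual graph is \emph{non-revisiting} if, for each vertex, the facets of the path which contain
this vertex are consecutive.  Each step of such a path brings in a vertex which has not occurred before, and so its length
is at most $n-d$.

A violation of the Hirsch bound does not obviously pass from a face figure to the whole polytope.  Paths may leave the star
of the face, and in our case the bound itself doubles.  We overcome this by the wedge argument of Klee and
Walkup~\cite{KleeWalkup1967}; see also Adler and Dantzig~\cite{AdlerDantzig1974}.  We apply it to all vectors of the model
configuration at once.  Doubling every vector of a Gale diagram corresponds to the wreath product of a segment with the
polytope, in the sense of~\cite{JoswigLutz2005}.

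\begin{prop}\label{prop:hirsch}
  Let $m\ge3$.  Suppose that some simplicial $d$-polytope $P$ with at most $d+m+1$ vertices has two facets which are not
  joined by a non-revisiting path.  Then the dual graph of $Q_m(p)$ has diameter at least $2m+2$ for all large
  primes~$p$.
\end{prop}
\begin{proof}
  We abbreviate $r=2m+1$.  The complements of the facets of $Q_m(p)$ are the cofaces with $r$ elements of its Gale
  diagram.  By Proposition~\ref{prop:model}, the cofaces of $W(P)$ with $r$ elements are the sets $(I\setminus G)\cup J$,
  where $G$ is a facet of~$P$.  Let $D$ and $E$ be the two cofaces of $W(P)$ which correspond to the two given facets.

  We apply Proposition~\ref{prop:embedding} with $k=2$, and we write $\phi^{-1}(a)=\{a',a''\}$.  The sets
  \[D'=\{a' \mid a\in D\}\qquad\text{and}\qquad E''=\{a'' \mid a\in E\}\]
  are the complements of two facets of $Q_m(p)$, and they are disjoint.  Assume that these two facets are joined by a path
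  of length at most~$r$.  In terms of complements, each step exchanges one element.  Hence the path has exactly $r$ steps,
  say $D'=C_0,C_1,\dots,C_r=E''$, and each step removes an element of~$D'$ and inserts an element of~$E''$.  In
  particular, all the sets $C_t$ are contained in~$X$.

  Each image $\phi(C_t)$ is a coface of $W(P)$, and so it has at least $r$ elements.  It follows that $\phi$ is injective
  on~$C_t$, and that $\phi(C_t)=(I\setminus G_t)\cup J$ for some facet $G_t$ of~$P$.  Two consecutive facets in the
  sequence $G_0,\dots,G_r$ are equal or adjacent, and $G_0$ and $G_r$ are the two given facets.

  Now let $a\in I$ be a vertex of~$P$.  We have $a\in G_t$ if and only if $C_t$ contains neither $a'$ nor~$a''$.  Since
  $a'$ is never inserted, the indices $t$ with $a'\notin C_t$ form a final segment of $\{0,\dots,r\}$.  Since $a''$ is
  never removed, the indices $t$ with $a''\notin C_t$ form an initial segment.  So the indices $t$ with $a\in G_t$ are
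  consecutive.  After deleting repetitions, $G_0,\dots,G_r$ is thus a non-revisiting path between the two given facets.
  This is a contradiction.
\end{proof}

Matschke, Santos, and Weibel \cite{MatschkeSantosWeibel2015} constructed a simple $20$-polytope with $40$ facets whose graph
has diameter at least~$21$.  Its polar is a simplicial $20$-polytope with $40$ vertices which has two facets at distance
greater than~$20$.  These two facets are not joined by a non-revisiting path.  Hence Proposition~\ref{prop:hirsch} applies
for all $m\ge19$.

\begin{thm}\label{thm:hirsch}
  For each $m\ge19$ and all large primes~$p$, the vertex-transitive simplicial polytope $Q_m(p)$ violates the Hirsch
  bound.  In particular, $Q_{19}(p)$ has $p$ vertices, dimension $p-39$, and a dual graph of diameter at least~$40$.
\end{thm}

Provan and Billera \cite{ProvanBillera1980} proved that vertex-decomposable complexes satisfy the Hirsch bound.  So the
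boundary complexes of these polytopes are not vertex-decomposable.  As in~\cite{Santos2012}, the excess can be amplified by
products, and this can be done without losing the cyclic symmetry.

\begin{cor}
  There are simplicial $d$-polytopes with $n$ vertices, for arbitrarily large values of $n-d$, which have a
  vertex-transitive cyclic group of symmetries and a dual graph of diameter at least $\frac{40}{39}(n-d)$.
\end{cor}
\begin{proof}
  Let $Q=Q_{19}(p)$ be as in Theorem~\ref{thm:hirsch}, and let $\sigma$ be the linear isometry which permutes its vertices
  cyclically.  The origin is the vertex barycenter of~$Q$.  Consider the direct sum of $t$ copies of~$Q$, that is, the
  convex hull of $t$ copies in mutually orthogonal linear subspaces.  This is a simplicial polytope with $n=tp$ vertices
  and dimension $d=t(p-39)$.  Its boundary complex is the join of the $t$ boundary complexes.  Therefore its dual graph is
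  the Cartesian product of $t$ copies of the dual graph of~$Q$, and the diameter is at least~$40t$.  The isometry
  $(z_1,\dots,z_t)\mapsto(\sigma z_t,z_1,\dots,z_{t-1})$ permutes all $tp$ vertices in a single cycle.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AdiprasitoBenedetti2014}
K.~A. Adiprasito and B.~Benedetti.
\newblock The {H}irsch conjecture holds for normal flag complexes.
\newblock {\em Math.\ Oper.\ Res.}, 39:1340--1348, 2014.

\bibitem{AdlerDantzig1974}
I.~Adler and G.~B. Dantzig.
\newblock Maximum diameter of abstract polytopes.
\newblock {\em Math.\ Program.\ Study}, 1:20--40, 1974.

\bibitem{Barnette1969}
D.~Barnette.
\newblock A simple $4$-dimensional nonfacet.
\newblock {\em Israel J.\ Math.}, 7:16--20, 1969.

\bibitem{CastilloEtAl2026}
F.~Castillo, G.~Pineda-Villavicencio, and J.~A. Samper.
\newblock Equifacetted polytopes whose facets are products of simplices: The simplicial prism case.
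\newblock Preprint, \url{arXiv:2610.32035}, 2026.

\bibitem{Gale1963}
D.~Gale.
\newblock Neighborly and cyclic polytopes.
\newblock In V.~Klee, editor, {\em Convexity}, volume~7 of {\em Proc.\ Sympos.\ Pure Math.}, pages 225--232.
  Amer.\ Math.\ Soc., Providence, RI, 1963.

\bibitem{Gruenbaum1967}
B.~Gr\"unbaum.
\newblock {\em Convex Polytopes}, volume 221 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, NY, second edition, 2003.

\bibitem{JoswigLutz2005}
M.~Joswig and F.~H. Lutz.
\newblock One-point suspensions and wreath products of polytopes and spheres.
\newblock {\em J.\ Comb.\ Theory, Ser.\ A}, 110:193--216, 2005.

\bibitem{KleeWalkup1967}
V.~Klee and D.~W. Walkup.
\newblock The $d$-step conjecture for polyhedra of dimension $d<6$.
\newblock {\em Acta Math.}, 117:53--78, 1967.

\bibitem{Kortenkamp1997}
U.~H. Kortenkamp.
\newblock Every simplicial polytope with at most $d+4$ vertices is a quotient of a neighborly polytope.
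\newblock {\em Discrete Comput.\ Geom.}, 18:455--462, 1997.

\bibitem{KuipersNiederreiter1974}
L.~Kuipers and H.~Niederreiter.
\newblock {\em Uniform Distribution of Sequences}.
\newblock Wiley-Interscience, New York, NY, 1974.

\bibitem{MatschkeSantosWeibel2015}
B.~Matschke, F.~Santos, and C.~Weibel.
\newblock The width of five-dimensional prismatoids.
\newblock {\em Proc.\ London Math.\ Soc.}, 110:647--672, 2015.

\bibitem{Naddef1989}
D.~Naddef.
\newblock The {H}irsch conjecture is true for $(0,1)$-polytopes.
\newblock {\em Math.\ Program.}, 45:109--110, 1989.

\bibitem{Onn1993}
S.~Onn.
\newblock Geometry, complexity, and combinatorics of permutation polytopes.
\newblock {\em J.\ Comb.\ Theory, Ser.\ A}, 64:31--49, 1993.

\bibitem{PerlesShephard1967}
M.~A. Perles and G.~C. Shephard.
\newblock Facets and nonfacets of convex polytopes.
\newblock {\em Acta Math.}, 119:113--145, 1967.

\bibitem{ProvanBillera1980}
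J.~S. Provan and L.~J. Billera.
\newblock Decompositions of simplicial complexes related to diameters of convex polyhedra.
\newblock {\em Math.\ Oper.\ Res.}, 5:576--594, 1980.

\bibitem{RichterGebert1996}
J.~Richter-Gebert.
\newblock {\em Realization Spaces of Polytopes}, volume 1643 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1996.

\bibitem{Santos2012}
F.~Santos.
\newblock A counterexample to the {H}irsch conjecture.
\newblock {\em Ann.\ Math.}, 176:383--412, 2012.

\bibitem{Smilansky1990}
Z.~Smilansky.
\newblock Bi-cyclic $4$-polytopes.
\newblock {\em Israel J.\ Math.}, 70:82--92, 1990.

\bibitem{StevenhagenLenstra1996}
P.~Stevenhagen and H.~W. Lenstra, Jr.
\newblock Chebotar\"ev and his density theorem.
\newblock {\em Math.\ Intelligencer}, 18(2):26--37, 1996.

\bibitem{Tao2005}
T.~Tao.
\newblock An uncertainty principle for cyclic groups of prime order.
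\newblock {\em Math.\ Res.\ Lett.}, 12:121--127, 2005.

\bibitem{Ziegler1995}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}, volume 152 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, NY, 1995.

\end{thebibliography}

\end{document}
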